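\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newenvironment{claimproof}[1]{\renewcommand\qedsymbol{$\boxdot$}\begin{proof}[Proof of Claim~\ref{#1}]}{\end{proof}}

\title{Nearly spanning subdivisions in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every tournament with $(1/2+o(1))k^2$ vertices contains the 1-subdivision of the $k$-vertex transitive tournament. This is asymptotically best possible, and closes the factor of 4 left open by Dragani\'c, Munh\'a Correia, Sudakov and Yuster. More generally, suppose an $n$-vertex digraph $H$ is formed from a large dense acyclic digraph by replacing its edges with directed paths of comparable lengths, each at least 2. We show that every tournament with $(1+o(1))n$ vertices contains $H$.
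\end{abstract}

\section{Introduction}

The \emph{oriented Ramsey number} $\vec r(H)$ of an acyclic digraph $H$ is the least $N$ for which every $N$-vertex tournament contains a copy of $H$. Trivially $\vec r(H)\geq |H|$, and for oriented trees this is often close to the truth. For example, Benford and Montgomery showed that $\vec r(T)\leq |T|+O(k)$ for each oriented tree $T$ with $k$ leaves~\cite{BM1}, and that $\vec r(T)=(1+o(1))|T|$ when $T$ has maximum degree $o(|T|)$~\cite{BM2}. Other sparse digraphs can behave very differently. Fox, He and Wigderson~\cite{FHW} showed that $\vec r(H)$ need not be linear in $|H|$, even if $H$ has bounded degree.

In undirected Ramsey theory, subdivisions form a classical family of sparse graphs. In 1994, Alon~\cite{Alon} confirmed a conjecture of Burr and Erd\H{o}s by showing that subdivided graphs have linear Ramsey numbers. The basic example in the directed setting is the \emph{1-subdivision of the transitive tournament}, which we denote by $H_k$. This has branch vertices $v_1,\ldots,v_k$ and, for each $i<j$, a further vertex $w_{ij}$ with $v_i\to w_{ij}\to v_j$, so that $|H_k|=\binom{k+1}{2}$.

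Gir\~ao, Popielarz and Snyder~\cite{GPS} proved that $\vec r(H_k)=O(k^2\log^3k)$, and conjectured that $\vec r(H_k)=O(k^2)$. Kim, Lee and Seo~\cite{KLS} improved the bound to $O(k^2\log\log k)$. Dragani\'c, Munh\'a Correia, Sudakov and Yuster~\cite{DMSY} then proved the conjecture by showing that $\vec r(H_k)\leq (2+o(1))k^2$, which to our knowledge is the best previous bound. It is asymptotically 4 times the trivial lower bound, and their work leaves the question of whether this factor can be removed. That is, does every tournament contain a copy of some $H_k$ which covers almost all of its vertices?

Our first result answers this positively.

\begin{theorem}\label{thm:TT}
For each $\alpha>0$ there is some $k_0$ such that, for each $k\geq k_0$, every tournament with at least $(1+\alpha)k^2/2$ vertices contains a copy of $H_k$. Thus, $\vec r(H_k)=(1/2+o(1))k^2$.
\end{theorem}

Our proof does not need every pair of branch vertices to be joined, nor the paths joining them to be short or to have equal lengths. It gives the following more general result.

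\begin{theorem}\label{thm:main}
For each $\alpha,C>0$ there is some $k_0$ such that the following holds. Let $F$ be an acyclic digraph with $k\geq k_0$ vertices and at least one edge. Form $H$ by replacing each edge $e$ of $F$ by a directed path in the same direction with $a_e\geq 1$ internal vertices, and let $m=\sum_{e}a_e$. Suppose that $a_e\leq Cm/k^2$ for each $e\in E(F)$.

Then, every tournament with at least $(1+\alpha)m$ vertices contains a copy of $H$.
\end{theorem}

As $|H|=m+k$, Theorem~\ref{thm:main} is asymptotically tight for every digraph it covers. Taking $F$ to be a transitive tournament, $a_e=1$ for each edge $e$, and $C=3$ gives Theorem~\ref{thm:TT}. Theorem~\ref{thm:main} also applies to the 1-subdivision of any acyclic digraph with $\Omega(k^2)$ edges. It applies too when each edge of a transitive tournament is subdivided $\ell$ times, with $k_0$ independent of $\ell$.

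The following example shows why the order of the branch vertices needs care. Take regular tournaments on disjoint sets $A_1$, $A_2$ and $A_3$ with sizes about $0.1N$, $0.45N$ and $0.45N$. Direct all edges from $A_1$ to $A_2$, from $A_2$ to $A_3$, and from $A_3$ to $A_1$. Suppose we spread the branch vertices of $H_k$ evenly over this tournament, and list them by decreasing out-degree. Those in $A_2$ come first, then those in $A_1$, and then those in $A_3$. A vertex of $A_1$ can now be used as $w_{ij}$ only if $v_i$ and $v_j$ both lie in $A_1$. This is true for only about $1\%$ of the pairs, so around $0.09N$ vertices must go unused.

Our starting point is the approach of Benford and Montgomery~\cite{BM1}. They order the tournament so that vertices are robustly joined by short directed paths in the direction of the order. They then place the branching parts of their tree along this order, and connect them by many paths which use nearly all of the vertices in between. Their order is a median order, which maximises the number of forward edges (a tool brought to this area by Havet and Thomass\'e~\cite{HT}), and their short paths have length~3.

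For paths with length 2, we instead use an order which essentially maximises the weight of the forward paths with length 2, where each path is weighted by its middle vertex. The main new step is to choose the weights and the order together, by a fixed point argument, so that no vertex is overused. The rescaling of weights to balance loads is an idea familiar from matrix scaling~\cite{Sink} and from equilibrium prices.

Our result is asymptotic only. We do not calculate $k_0$, and we leave open whether $\vec r(H_k)=\binom{k+1}{2}$ for all large $k$.

Section~\ref{sec:prelim} contains our notation, some properties of paths with length 2, and the standard tools we need. In Section~\ref{sec:proof}, we outline the proof of Theorem~\ref{thm:main} and then give it in full.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $u\to v$ for an edge directed from $u$ to $v$, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$. For vertices $u$ and $v$ of a tournament, let
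\[
M(u,v)=N^+(u)\cap N^-(v)\qquad\text{and}\qquad S(u,v)=M(u,v)\cup M(v,u).
\]
Thus, $M(u,v)$ is the set of middle vertices of the directed $u,v$-paths with length 2. The sets $M(u,v)$ and $M(v,u)$ are disjoint, $S(u,v)=S(v,u)$, and $S(v,v)=\emptyset$.

For a real function $\mu$ on the vertices and a vertex set $X$, let $\mu(X)=\sum_{v\in X}\mu(v)$. Logarithms are natural unless a base is given. A statement made under the hypothesis $a\ll b$ is asserted whenever $a>0$ is sufficiently small in terms of $b$.

\subsection{Paths with length 2}
Ordering by out-degree, and counting vertices with similar neighbourhoods, are ideas used in the earlier work on $H_k$ (see~\cite{GPS,KLS,DMSY}). We need versions of both, with weights in the first case and relative to a vertex set in the second.

Our first lemma shows that, in an order by decreasing weighted out-degree, essentially at least half of the weight of the paths with length 2 between any pair is directed forwards.

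\begin{lemma}\label{lem:forward}
Let $G$ be a tournament and let $\mu:V(G)\to[0,1]$. If $u,v\in V(G)$ satisfy $\mu(N^+(u))\geq \mu(N^+(v))$, then $\mu(M(u,v))\geq (\mu(S(u,v))-1)/2$.
\end{lemma}
\begin{proof}
We have $N^+(u)\setminus N^+(v)\subseteq M(u,v)\cup\{v\}$ and $M(v,u)\subseteq N^+(v)\setminus N^+(u)$. Therefore,
\[
0\leq \mu(N^+(u))-\mu(N^+(v))\leq \mu(M(u,v))+1-\mu(M(v,u))=2\mu(M(u,v))+1-\mu(S(u,v)).\qedhere
\]
\end{proof}

Next, we show that few vertices of a set $Z$ can look like a given vertex $v$, as seen from $Z$. It is important that $v$ need not lie in $Z$.

\begin{lemma}\label{lem:ball}
Let $G$ be a tournament, $Z\subseteq V(G)$, $v\in V(G)$ and $r\geq 0$. Then, at most $4r+3$ vertices $z\in Z$ satisfy $|S(z,v)\cap Z|\leq r$.
\end{lemma}
\begin{proof}
Let $U$ be the set of these vertices, and let $U^-=U\cap N^-(v)$ and $U^+=U\cap N^+(v)$. For each $z\in U^-$, every out-neighbour of $z$ in $U^-$ lies in $M(z,v)\cap Z$. Thus, the tournament $G[U^-]$ has maximum out-degree at most $r$, so that $|U^-|\leq 2r+1$. Similarly, for each $z\in U^+$, every in-neighbour of $z$ in $U^+$ lies in $M(v,z)\cap Z$, so that $|U^+|\leq 2r+1$. As $U\subseteq U^-\cup U^+\cup\{v\}$, the lemma follows.
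\end{proof}

\begin{corollary}\label{cor:sum}
Let $G$ be an $N$-vertex tournament, $Z\subseteq V(G)$, $v\in V(G)$ and $1\leq t\leq N$. Then,
\[
\sum_{z\in Z}\frac{1}{\max\{|S(z,v)\cap Z|,t\}}\leq 11\log_2(2N/t).
\]
\end{corollary}
\begin{proof}
Every denominator lies in $[2^it,2^{i+1}t)$ for some integer $i$ with $0\leq i\leq \log_2(N/t)$. For each such $i$, Lemma~\ref{lem:ball} shows that there are at most $4\cdot 2^{i+1}t+3\leq 11\cdot 2^it$ corresponding terms, and their sum is at most 11.
\end{proof}

\subsection{Fixed points and random sequences}
We use Brouwer's fixed point theorem in the following form, due to Hartman and Stampacchia~\cite{HS}.

\begin{lemma}\label{lem:fixed}
Let $\mathcal K\subseteq\mathbb R^d$ be non-empty, compact and convex, and let $\Phi:\mathcal K\to\mathbb R^d$ be continuous. Then, there is some $x\in\mathcal K$ such that $\langle \Phi(x),y\rangle\leq\langle \Phi(x),x\rangle$ for every $y\in\mathcal K$.
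\end{lemma}
\begin{proof}
The map which sends $x\in \mathcal K$ to the point of $\mathcal K$ closest to $x+\Phi(x)$ is continuous, and so has a fixed point $x$. As $\mathcal K$ is convex and $x$ is its closest point to $x+\Phi(x)$, we have $\langle \Phi(x),y-x\rangle\leq 0$ for each $y\in\mathcal K$.
\end{proof}

We will choose the branch vertices one at a time, and so need the following standard Chernoff-type bound for dependent variables.

\begin{lemma}\label{lem:chernoff}
Let $b_1,\ldots,b_k$ be random variables and let $\tau>0$. For each $i\in[k]$, let $Y_i\in[0,\tau]$ be determined by $b_1,\ldots,b_i$, and let $E_i=\E(Y_i\mid b_1,\ldots,b_{i-1})$. Then, for each $0<\theta\leq 1$ and $t>0$,
\[
\P\Big(\sum_{i\in[k]}Y_i\geq (1+\theta)\sum_{i\in[k]}E_i+t\Big)\leq \exp(-\theta t/\tau).
\]
\end{lemma}
\begin{proof}
For each $y\in[0,1]$, we have $e^{\theta y}\leq 1+(e^\theta-1)y\leq 1+\theta(1+\theta)y$. Hence,
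\[
\E\big(e^{\theta Y_i/\tau}\mid b_1,\ldots,b_{i-1}\big)\leq e^{\theta(1+\theta)E_i/\tau}.
\]
It follows that $\exp\big(\frac{\theta}{\tau}\sum_i(Y_i-(1+\theta)E_i)\big)$ has expectation at most 1, and we can apply Markov's inequality.
\end{proof}

Finally, we will use Hall's matching theorem, and R\'edei's theorem~\cite{Redei} that every tournament has a directed path through all of its vertices.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first sketch the proof in the case $H=H_k$. Give each vertex $w$ a weight $\mu(w)$, order the vertices by decreasing weighted out-degree, and spread branch vertices $b_1,\ldots,b_k$ randomly along this order. Each pair $i<j$ has one unit of demand, which it shares among the vertices of $M(b_i,b_j)$ in proportion to their weights. If no vertex receives more than one unit in total, then Hall's theorem gives a copy of $H_k$. We therefore lower the weights of the vertices which receive too much. This changes the order, and hence the demands, so we use Lemma~\ref{lem:fixed} to find weights and an order which are in equilibrium.

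The danger is that some vertex is still overloaded when its weight has fallen to the lowest permitted value. Suppose, then, that a proportion $x$ of the vertices have low weight, and let $Z$ be the set of the other vertices. Consider a pair with at least one end in $Z$. By Lemma~\ref{lem:ball}, it typically has many paths with length 2 through $Z$ in one direction or the other. By Lemma~\ref{lem:forward}, it then has a large weight of such paths in the direction of the order, and so it sends very little to vertices with much lower weight. These vertices are thus supplied almost entirely by the pairs with both ends outside $Z$, which form a proportion $x^2$ of all pairs. As only heavily loaded vertices have their weight lowered, the proportion of vertices with much lower weight is at most about $x^2$. After $O(\log\log k)$ repetitions no vertices remain, and so the lowest permitted weight is never reached.

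We set up the weights and orders in Section~\ref{sec:setup}, and carry out this argument in Section~\ref{sec:balance}. In Section~\ref{sec:random}, we show that random branch vertices give loads close to their expected values. We then embed the paths in Section~\ref{sec:final}.

\subsection{Weights and fractional orders}\label{sec:setup}
The following notation is fixed for the rest of the paper. We may assume that $\alpha\leq 1\leq C$, and we take
\[
1/k\ll\eps\ll\alpha,1/C.
\]
Let $F$, $H$ and $m$ be as in Theorem~\ref{thm:main}. Label $V(F)=[k]$ so that each edge is directed from its smaller to its larger end. For $i<j$, let $a_{ij}=a_{ji}$ be the number of internal vertices of the path replacing the edge $ij$, or 0 if there is no such edge. Let $d_i=\sum_{j\neq i}a_{ij}$, so that $\sum_id_i=2m$.

Let $G$ be a tournament with vertex set $V$ and $N\geq(1+\alpha)m$ vertices. As $F$ has an edge, we have $1\leq Cm/k^2$. Thus,
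\begin{equation}\label{eq:basic}
N\geq k^2/C,\qquad\text{and}\qquad a_{ij}\leq CN/k^2\;\text{ for each }i<j.
\end{equation}
Let
\[
L=1-\frac{\alpha}{4},\qquad K=\log^2k,\qquad J=\lceil(\log\log k)^2\rceil,\qquad \eta=K^{-J},\qquad D=\frac{N}{k\log^4k}.
\]
Here, $L$ is the load we will allow at each vertex and $\eta$ is the lowest permitted weight. As $k$ is large, we have
\begin{equation}\label{eq:eta}
\eta\geq k^{-1/20}\qquad\text{and}\qquad \eta D\geq N/k^{1.1}\geq k^{0.8}.
\end{equation}
In particular, by Corollary~\ref{cor:sum}, for each $Z\subseteq V$, $v\in V$ and $t\in\{\eta D,D\}$,
\begin{equation}\label{eq:sum}
\sum_{z\in Z}\frac{1}{\max\{|S(z,v)\cap Z|,t\}}\leq 22\log_2k\leq 32\log k.
\end{equation}
Say that $u,v\in V$ are \emph{far} if $|S(u,v)|\geq D$. Note that far vertices are distinct.

We will divide the order into $k$ intervals, one for each branch vertex, where the $i$th interval contains a proportion
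\[
q_i=(1-\eps)\frac{d_i}{2m}+\frac{\eps}{k}
\]
of the vertices. Note that $\sum_iq_i=1$. To have a convex set of choices, we allow vertices to be shared between intervals, as follows.

\begin{defn}
A \emph{fractional order} is a sequence $\pi=(\pi_1,\ldots,\pi_k)$ of probability distributions on $V$ such that $\sum_{i\in[k]}q_i\pi_i(v)=1/N$ for each $v\in V$.
\end{defn}

The set $\Pi$ of fractional orders is compact and convex. It is non-empty, as we may take each $\pi_i$ to be uniform. By the choice of the $q_i$, each $\pi\in\Pi$ and $v\in V$ satisfy
\begin{equation}\label{eq:spread}
\sum_{i\in[k]}\pi_i(v)\leq\frac{k}{\eps N}\qquad\text{and}\qquad\sum_{i\in[k]}d_i\pi_i(v)\leq\frac{2m}{(1-\eps)N}.
\end{equation}

Given weights $\mu\in[\eta,1]^V$ and vertices $u,v,w\in V$, let
\[
p(u,v,w)=\begin{cases}\mu(w)/\mu(M(u,v))&\text{if $u$ and $v$ are far and $w\in M(u,v)$,}\\0&\text{otherwise.}\end{cases}
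\]
For $X\subseteq V$, let $p(u,v,X)=\sum_{w\in X}p(u,v,w)$, and note that this is at most 1. Given also $\pi\in\Pi$, let
\[
f(u,v)=\sum_{i<j}a_{ij}\pi_i(u)\pi_j(v)\qquad\text{and}\qquad\lambda(w)=\sum_{u,v\in V}f(u,v)p(u,v,w).
\]
We think of $f(u,v)$ as the expected demand of the ordered pair $(u,v)$, and call $\lambda(w)$ the \emph{load} of $w$. As the weights are at least $\eta>0$, each load is a continuous function of $(\mu,\pi)$.

We need two bounds on the demands. Firstly, by~\eqref{eq:basic} and~\eqref{eq:spread}, for each $u,v\in V$,
\begin{equation}\label{eq:f1}
f(u,v)\leq \frac{CN}{k^2}\Big(\frac{k}{\eps N}\Big)^2=\frac{C}{\eps^2N}.
\end{equation}
Secondly, for each $X\subseteq V$, by~\eqref{eq:spread},
\begin{equation}\label{eq:f2}
\sum_{u,v\in X}f(u,v)\leq\frac12\sum_{u\in X}\sum_{v\in V}\big(f(u,v)+f(v,u)\big)=\frac12\sum_{u\in X}\sum_{i\in[k]}d_i\pi_i(u)\leq\frac{|X|}{(1-\eps)(1+\alpha)}\leq |X|.
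\end{equation}

\subsection{Finding a balanced order}\label{sec:balance}
We now find weights and a fractional order such that far pairs are robustly connected in the direction of the order, while no vertex has a large load.

\begin{lemma}\label{lem:balance}
There are $\mu\in[\eta,1]^V$ and $\pi\in\Pi$ for which the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} If $i<j$, $\pi_i(u)>0$, $\pi_j(v)>0$, and $u$ and $v$ are far, then $\mu(M(u,v))\geq\mu(S(u,v))/3$.
\item\label{A2} For each $w\in V$, $\lambda(w)\leq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal K=[\eta,1]^V\times\Pi$. For each $(\mu,\pi)\in\mathcal K$, let $\Phi(\mu,\pi)$ be the vector with entry $L-\lambda(w)$ in the coordinate of $\mu(w)$, and entry $q_i(k-i)\mu(N^+(v))$ in the coordinate of $\pi_i(v)$. Let $(\mu,\pi)$ be given by Lemma~\ref{lem:fixed}. Considering changes to a single weight, we have, for each $w\in V$,
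\begin{equation}\label{eq:equil}
\mu(w)<1\implies\lambda(w)\geq L,\qquad\text{and}\qquad\mu(w)>\eta\implies\lambda(w)\leq L.
\end{equation}
Considering changes to $\pi$, we have that $\pi$ maximises
\begin{equation}\label{eq:obj}
\sum_{i\in[k]}\sum_{v\in V}q_i(k-i)\mu(N^+(v))\pi'_i(v)
\end{equation}
over all $\pi'\in\Pi$.

We first show~\ref{A1}. Let $i,j,u,v$ be as in~\ref{A1}, and let $\delta>0$ be small. Move probability $\delta/q_i$ from $u$ to $v$ in $\pi_i$, and probability $\delta/q_j$ from $v$ to $u$ in $\pi_j$. This gives another fractional order, and increases~\eqref{eq:obj} by $\delta(j-i)\big(\mu(N^+(v))-\mu(N^+(u))\big)$. Hence, $\mu(N^+(u))\geq\mu(N^+(v))$. As $\mu(S(u,v))\geq\eta D\geq 3$, Lemma~\ref{lem:forward} gives~\ref{A1}.

By~\eqref{eq:equil}, to show~\ref{A2} it is enough to show that every weight is larger than $\eta$. For each integer $t\geq 0$, let $X_t=\{w\in V:\mu(w)<K^{-t}\}$. The next claim shows that these sets shrink quickly.

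\begin{claim}\label{clm:shrink}
For each $t\geq 0$, the following hold.
\begin{enumerate}[label=\textup{\roman*)}]
\item $|X_{t+1}|\leq(1-\eps)|X_t|$.
\item $|X_{t+1}|\leq 2C|X_t|^2/(\eps^2N)$.
\item If $|X_t|\leq D/2$, then $X_{t+1}=\emptyset$.
\end{enumerate}
\end{claim}
\begin{claimproof}{clm:shrink}
Let $X=X_t$, $X'=X_{t+1}$ and $Z=V\setminus X$. Suppose that $u$ and $v$ are far and $f(u,v)>0$. Each vertex of $Z$ has weight at least $K^{-t}$, and $\mu(S(u,v))\geq\eta D$, so that
\[
\mu(S(u,v))\geq K^{-t}\max\{|S(u,v)\cap Z|,\eta D\}.
\]
As $\mu(X')\leq K^{-t-1}|X'|$, it follows from~\ref{A1} that
\begin{equation}\label{eq:leak}
p(u,v,X')\leq\frac{3|X'|}{K\max\{|S(u,v)\cap Z|,\eta D\}}.
\end{equation}
All other pairs contribute nothing to $\lambda(X')=\sum_{u,v}f(u,v)p(u,v,X')$. Thus, by~\eqref{eq:f1}, \eqref{eq:leak} and~\eqref{eq:sum}, the ordered pairs with at least one vertex in $Z$ contribute at most
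\[
2\sum_{v\in V}\sum_{z\in Z}\frac{C}{\eps^2N}\cdot\frac{3|X'|}{K\max\{|S(z,v)\cap Z|,\eta D\}}\leq\frac{192C\log k}{\eps^2K}|X'|\leq\eps|X'|.
\]
On the other hand, every vertex of $X'$ has weight less than 1, so $\lambda(X')\geq L|X'|$ by~\eqref{eq:equil}. Therefore,
\begin{equation}\label{eq:key}
(L-\eps)|X'|\leq\sum_{u,v\in X}f(u,v)p(u,v,X')\leq\sum_{u,v\in X}f(u,v).
\end{equation}

As $(1+\alpha)L\geq 1+\alpha/2$ and $\eps\ll\alpha$, we have $(1-\eps)^2(1+\alpha)(L-\eps)\geq 1$. Hence, i) follows from~\eqref{eq:key} and~\eqref{eq:f2}. As $L-\eps\geq 1/2$, ii) follows from~\eqref{eq:key} and~\eqref{eq:f1}.

Finally, suppose that $|X|\leq D/2$. Then, every far pair $u,v$ has $|S(u,v)\cap Z|\geq D/2$. By~\eqref{eq:leak} and~\eqref{eq:f2}, the middle expression in~\eqref{eq:key} is at most $|X|\cdot 6|X'|/(KD)\leq 3|X'|/K$. As $3/K<L-\eps$, we must have $X'=\emptyset$, giving iii).
\end{claimproof}

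Let $y_t=2C|X_t|/(\eps^2N)$. By Claim~\ref{clm:shrink}~i), there is some $t_0$, depending only on $\eps$ and $C$, with $y_{t_0}\leq 1/2$. By Claim~\ref{clm:shrink}~ii), we have $y_{t+1}\leq y_t^2$ for each $t$. Thus, for $t_1=t_0+\lceil\log_2(2\log_2k)\rceil$, we have $y_{t_1}\leq k^{-2}$, and hence $|X_{t_1}|\leq N/k^2\leq D/2$. By Claim~\ref{clm:shrink}~iii), $X_{t_1+1}$ is empty. As $k$ is large, $t_1+1<J$. Therefore, every weight is at least $K^{-t_1-1}>\eta$, as required.
\end{proof}

\subsection{Choosing the branch vertices}\label{sec:random}
Fix $\mu$ and $\pi$ as given by Lemma~\ref{lem:balance}. All weights lie in $[\eta,1]$. Thus, by~\ref{A1}, whenever $i<j$, $\pi_i(u)>0$, $\pi_j(v)>0$, and $u$ and $v$ are far, we have
\begin{equation}\label{eq:p}
p(u,v,V)=1,\qquad\text{and}\qquad p(u,v,w)\leq\frac{3}{\eta|S(u,v)|}\;\text{ for each }w\in V.
\end{equation}

We will choose the $i$th branch vertex according to $\pi_i$, conditioned on being far from the earlier choices. As $N$ may be arbitrarily large compared with $k$, we cannot take a union bound over all the vertices. Instead, we allow a very small set $R$ of overloaded vertices, which we will not use for the paths.

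\begin{lemma}\label{lem:random}
There are vertices $b_1,\ldots,b_k$, with $\pi_i(b_i)>0$ for each $i\in[k]$, and a set $R\subseteq V$, such that the following hold with $B=\{b_1,\ldots,b_k\}$.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} For each $i<j$, $b_i$ and $b_j$ are far.
\item\label{B2} For each $w\in V\setminus R$, $\sum_{i<j}a_{ij}p(b_i,b_j,w)\leq 1-\alpha/8$.
\item\label{B3} For each $i<j$, $|S(b_i,b_j)\cap(B\cup R)|\leq\eps\eta|S(b_i,b_j)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $v\in V$, let $Q(v)$ be the set of vertices which are not far from $v$. Note that $u\in Q(v)$ exactly when $v\in Q(u)$. By Lemma~\ref{lem:ball}, $|Q(v)|\leq 4D+3\leq 5D$, and so, by~\eqref{eq:spread},
\begin{equation}\label{eq:Q}
\sum_{i\in[k]}\pi_i(Q(v))\leq\frac{5Dk}{\eps N}\leq\frac{1}{2\log^3k}.
\end{equation}

For $j=1,\ldots,k$ in turn, let $Q_j=\bigcup_{i<j}Q(b_i)$ and choose $b_j$ as follows.
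\begin{itemize}
\item If $\pi_j(Q_j)\leq\eps$, then choose $b_j$ according to $\pi_j$, conditioned on $b_j\notin Q_j$.
\item Otherwise, choose $b_j$ according to $\pi_j$, and say that step $j$ \emph{fails}.
\end{itemize}
In either case, $\pi_j(b_j)>0$ and, for each $v\in V$,
\begin{equation}\label{eq:cond}
\P(b_j=v\mid b_1,\ldots,b_{j-1})\leq\frac{\pi_j(v)}{1-\eps}\leq 2\pi_j(v).
\end{equation}
We prove three claims about this process, before defining $R$.

\begin{claim}\label{clm:fail}
With probability at least $0.9$, no step fails.
\end{claim}
\begin{claimproof}{clm:fail}
Fix $j\in[k]$ and, for each $i<j$, let $Y_i=\pi_j(Q(b_i))$. By~\eqref{eq:Q}, $Y_i\leq\log^{-3}k$. By~\eqref{eq:cond} and~\eqref{eq:Q}, the conditional expectations of these variables sum to at most
\[
2\sum_{i<j}\sum_{u\in V}\pi_i(u)\pi_j(Q(u))=2\sum_{v\in V}\pi_j(v)\sum_{i<j}\pi_i(Q(v))\leq\log^{-3}k\leq\eps/4.
\]
If step $j$ fails, then $\sum_{i<j}Y_i>\eps$. By Lemma~\ref{lem:chernoff} with $\theta=1$ and $t=\eps/2$, this has probability at most $\exp(-\eps\log^3k/2)\leq 1/(10k)$. A union bound over $j$ completes the proof.
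\end{claimproof}

\begin{claim}\label{clm:B}
With probability at least $0.9$, every far pair $u,v$ has $|S(u,v)\cap B|\leq\eps\eta|S(u,v)|/2$.
\end{claim}
\begin{claimproof}{clm:B}
If $N\geq k^3$, then $\eps\eta D/2\geq k$ by~\eqref{eq:eta}, and the conclusion always holds. Suppose, then, that $N<k^3$. Fix a far pair $u,v$, let $S=S(u,v)$, and let $Y_i$ be the indicator of the event that $b_i\in S$. By~\eqref{eq:cond}, \eqref{eq:spread}, \eqref{eq:basic} and~\eqref{eq:eta}, the conditional expectations sum to at most
\[
\frac{2k|S|}{\eps N}\leq\frac{2C|S|}{\eps k}\leq\frac{\eps\eta|S|}{8}.
\]
Apply Lemma~\ref{lem:chernoff} with $\tau=\theta=1$ and $t=\eps\eta|S|/4\geq\eps k^{0.8}/4$. This shows that the conclusion fails for $u,v$ with probability at most $\exp(-\eps k^{0.8}/4)$. As there are at most $k^6$ pairs, the claim follows.
\end{claimproof}

Now, let $\tau=k^{-1/2}$ and $\Gamma=3CN/(\eta k^2)$, and, for each $u,v\in V$, let $h(u,v)=1/\max\{|S(u,v)|,D\}$. Recall that $p(u,v,w)=0$ if $u$ and $v$ are not far. Thus, by~\eqref{eq:basic} and~\eqref{eq:p}, whenever $i<j$, $\pi_i(u)>0$, $\pi_j(v)>0$ and $w\in V$,
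\begin{equation}\label{eq:Gamma}
a_{ij}p(u,v,w)\leq\Gamma h(u,v).
\end{equation}
Furthermore, by~\eqref{eq:spread} and~\eqref{eq:sum}, for each $v\in V$,
\begin{equation}\label{eq:h}
\sum_{i\in[k]}\sum_{u\in V}\pi_i(u)h(u,v)\leq\frac{32k\log k}{\eps N}\leq\frac{1}{2D}.
\end{equation}
We also note that, by~\eqref{eq:eta},
\begin{equation}\label{eq:tau}
\Gamma\cdot\frac{2\log^2k}{D}=\frac{6C\log^6k}{\eta k}\leq\tau.
\end{equation}
Our third claim shows that no single step adds much to the load of any vertex.

\begin{claim}\label{clm:step}
With probability at least $0.9$, for each $j\in[k]$ and $w\in V$, we have $\sum_{i:\,i<j}a_{ij}p(b_i,b_j,w)\leq\tau$.
\end{claim}
\begin{claimproof}{clm:step}
For each $j\in[k]$ and $v\in V$, let $\rho_j(v)=\sum_{i:\,i<j}h(b_i,v)$. The terms of this sum are at most $1/D$. By~\eqref{eq:cond} and~\eqref{eq:h}, their conditional expectations sum to at most $1/D$. Hence, Lemma~\ref{lem:chernoff}, with $\theta=1$ and $t=\log^2k/D$, gives
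\[
\P\big(\rho_j(v)\geq 2\log^2k/D\big)\leq\exp(-\log^2k).
\]
As $\rho_j(v)$ is determined by $b_1,\ldots,b_{j-1}$, it follows from~\eqref{eq:cond} that
\[
\P\big(\rho_j(b_j)\geq 2\log^2k/D\big)\leq 2\sum_{v\in V}\pi_j(v)\,\P\big(\rho_j(v)\geq 2\log^2k/D\big)\leq\frac{1}{10k}.
\]
Thus, with probability at least $0.9$, we have $\rho_j(b_j)\leq 2\log^2k/D$ for each $j\in[k]$. When this holds, the conclusion follows from~\eqref{eq:Gamma} and~\eqref{eq:tau}.
\end{claimproof}

For each $w\in V$ and $j\in[k]$, let
\[
Y_j^w=\min\Big\{\tau,\sum_{i:\,i<j}a_{ij}p(b_i,b_j,w)\Big\},
\]
and let $R$ be the set of $w\in V$ with $\sum_jY_j^w>1-\alpha/8$. To bound the size of $R$, fix $w\in V$ and, for each $i\in[k]$ and $u\in V$, let
\[
g_i(u)=\sum_{j:\,j>i}\sum_{v\in V}a_{ij}\pi_j(v)p(u,v,w).
\]
By~\eqref{eq:Gamma}, \eqref{eq:h} and~\eqref{eq:tau}, we always have $g_i(b_i)\leq\Gamma/(2D)\leq\tau$. By~\eqref{eq:cond}, we have
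\[
\sum_{j\in[k]}\E(Y_j^w\mid b_1,\ldots,b_{j-1})\leq\frac{1}{1-\eps}\sum_{i\in[k]}g_i(b_i)
\qquad\text{and}\qquad
\sum_{i\in[k]}\E(g_i(b_i)\mid b_1,\ldots,b_{i-1})\leq\frac{\lambda(w)}{1-\eps}.
\]
Apply Lemma~\ref{lem:chernoff} with $\theta=t=\eps$, once to the variables $Y_j^w$ and once to the variables $g_i(b_i)$. With probability at least $1-2\exp(-\eps^2\sqrt k)$, we get
\[
\sum_{j\in[k]}Y_j^w\leq\frac{1+\eps}{1-\eps}\Big(\frac{1+\eps}{1-\eps}\lambda(w)+\eps\Big)+\eps\leq 1-\frac{\alpha}{8},
\]
where we have used~\ref{A2} and that $\eps\ll\alpha$. Therefore, $\E|R|\leq 2N\exp(-\eps^2\sqrt k)$. By Markov's inequality and~\eqref{eq:eta}, we have $|R|\leq\eps\eta D/2$ with probability at least $0.9$.

We can thus take an outcome in which $|R|\leq\eps\eta D/2$ and the conclusions of all three claims hold. Then,~\ref{B1} follows from Claim~\ref{clm:fail}. Property~\ref{B2} follows from Claim~\ref{clm:step} and the definition of $R$. Finally,~\ref{B3} follows from~\ref{B1}, Claim~\ref{clm:B} and the bound on $|R|$.
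\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}
It remains to turn the fractional sharing of the demands into disjoint paths.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the notation of Section~\ref{sec:setup}, take $\mu$ and $\pi$ from Lemma~\ref{lem:balance}, and then $b_1,\ldots,b_k$, $B$ and $R$ from Lemma~\ref{lem:random}. By~\ref{B1}, the vertices $b_1,\ldots,b_k$ are distinct. For each edge $ij$ of $F$, let $W_{ij}=M(b_i,b_j)\setminus(B\cup R)$. By~\eqref{eq:p} and~\ref{B3},
\[
p(b_i,b_j,W_{ij})\geq 1-\frac{3}{\eta|S(b_i,b_j)|}\cdot\eps\eta|S(b_i,b_j)|=1-3\eps.
\]
Let $I\subseteq E(F)$ and $W=\bigcup_{ij\in I}W_{ij}$. As $W\cap R=\emptyset$, we have by~\ref{B2} that
\[
(1-3\eps)\sum_{ij\in I}a_{ij}\leq\sum_{w\in W}\sum_{ij\in I}a_{ij}p(b_i,b_j,w)\leq\Big(1-\frac{\alpha}{8}\Big)|W|.
\]
As $\eps\ll\alpha$, this gives $|W|\geq\sum_{ij\in I}a_{ij}$. Hence, by Hall's theorem (applied with $a_{ij}$ copies of each edge $ij$), there are pairwise disjoint sets $A_{ij}\subseteq W_{ij}$, $ij\in E(F)$, with $|A_{ij}|=a_{ij}$.

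For each $ij\in E(F)$, R\'edei's theorem gives a directed path $P_{ij}$ with vertex set $A_{ij}$. Every vertex of $A_{ij}$ is an out-neighbour of $b_i$ and an in-neighbour of $b_j$, so $b_iP_{ij}b_j$ is a directed path with exactly $a_{ij}$ internal vertices. The interiors of these paths are disjoint from each other and from $B$. Together with $b_1,\ldots,b_k$, they therefore form a copy of $H$ in $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon.
\newblock Subdivided graphs have linear Ramsey numbers.
\newblock {\em Journal of Graph Theory}, 18:343--347, 1994.

\bibitem{BM1}
A.~Benford and R.~Montgomery.
\newblock Trees with few leaves in tournaments.
\newblock {\em Journal of Combinatorial Theory, Series B}, 155:141--170, 2022.

\bibitem{BM2}
A.~Benford and R.~Montgomery.
\newblock Trees with many leaves in tournaments.
\newblock arXiv:2207.06384, 2022.

\bibitem{DMSY}
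N.~Dragani\'c, D.~Munh\'a Correia, B.~Sudakov, and R.~Yuster.
\newblock Ramsey number of 1-subdivisions of transitive tournaments.
\newblock {\em Journal of Combinatorial Theory, Series B}, 157:176--183, 2022.

\bibitem{FHW}
J.~Fox, X.~He, and Y.~Wigderson.
\newblock Ramsey numbers of sparse digraphs.
\newblock {\em Israel Journal of Mathematics}, 2024.

\bibitem{GPS}
A.~Gir\~ao, K.~Popielarz, and R.~Snyder.
\newblock Subdivisions of digraphs in tournaments.
\newblock {\em Journal of Combinatorial Theory, Series B}, 146:266--285, 2021.

\bibitem{HS}
P.~Hartman and G.~Stampacchia.
\newblock On some non-linear elliptic differential-functional equations.
\newblock {\em Acta Mathematica}, 115:271--310, 1966.

\bibitem{HT}
F.~Havet and S.~Thomass\'e.
\newblock Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture.
\newblock {\em Journal of Graph Theory}, 35:244--256, 2000.

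\bibitem{KLS}
J.~Kim, H.~Lee, and J.~Seo.
\newblock On 1-subdivisions of transitive tournaments.
\newblock {\em Electronic Journal of Combinatorics}, 29(1), 2022.

\bibitem{Redei}
L.~R\'edei.
\newblock Ein kombinatorischer Satz.
\newblock {\em Acta Litt. Sci. Szeged}, 7:39--43, 1934.

\bibitem{Sink}
R.~Sinkhorn.
\newblock A relationship between arbitrary positive matrices and doubly stochastic matrices.
\newblock {\em Annals of Mathematical Statistics}, 35:876--879, 1964.

\end{thebibliography}

\end{document}
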